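\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumerate}

\def\spt{{\rm spt}}
\def\R{\mathbb R}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}

\numberwithin{equation}{section}

\title{Terraces for discontinuous multistable nonlinearities:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When a reaction-diffusion equation has several stable steady states, an invasion is described by a propagating terrace, that is, by a stack of traveling waves with ordered speeds. Giletti, Kim and Kim proved that, if the reaction function jumps at the stable states, then the terrace exists, is unique, and consists of waves of finite width. We give a short and self-contained proof of their theorem. The unknown is the energy of a wave as a function of its height. Starting from a maximum point of the potential, we lower the energy curve until it touches the graph of the potential, which produces stable platforms and ordered speeds at once. Uniqueness follows from one application of an integrating factor.
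\end{abstract}

\section{Introduction}

The ordinary differential equation
\[
U'=\sqrt{U^+},\qquad U^+:=\max\{U,0\},
\]
is the usual example of nonuniqueness, since a solution may leave $0$ at any time. Yet its right-hand side is nondecreasing, and so it is well posed backward in time. A lack of Lipschitz continuity can thus be harmless if one integrates in the proper direction.

In this paper we use this remark to give a short proof of a theorem of Giletti, Kim and Kim~\cite{GKK} on the reaction-diffusion equation
\begin{equation}\label{eq:rd}
\partial_t u=\partial_{xx}u+f(u),\qquad t>0,\ x\in\R .
\end{equation}
We work under their three hypotheses. The first is that $f$ is multistable: there are steady states $1=\theta_0>\theta_1>\dots>\theta_{2I}=0$ such that
\begin{equation}\label{H1}
\begin{aligned}
&f>0\ \text{ on } (-\infty,0)\text{ and on each }(\theta_{2i+1},\theta_{2i}),\\
&f<0\ \text{ on } (1,\infty)\text{ and on each }(\theta_{2i+2},\theta_{2i+1}),
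\end{aligned}
\qquad 0\le i\le I-1 .
\end{equation}
The states in $S:=\{\theta_0,\theta_2,\dots,\theta_{2I}\}$ are called stable, and the others unstable. The second and third hypotheses are
\begin{gather}
f\text{ is $C^1$ and Lipschitz continuous on each component of }\R\setminus S,\label{H2}\\
f(s^-)>0>f(s^+)\quad\text{for all } s\in S,\label{H3}
\end{gather}
where $f(s^\pm)$ denote the one-sided limits.

When $I>1$, there may be no single traveling wave from $1$ to $0$, and one looks for a stack of waves with ordered speeds. For smooth $f$, such stacks go back to Fife and McLeod~\cite{FM}. They were studied further in~\cite{VVV,Polacik} and, for periodic equations, in~\cite{DGM,GM} under the name of propagating terraces; see~\cite{Giletti} for a survey of the methods. Under~\eqref{H3} the waves of the terrace have finite width. They can therefore be assembled into an exact solution of~\eqref{eq:rd}, which describes the large-time behavior of monotone front-like solutions~\cite{GK}.

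To our knowledge, the only proof of the existence and uniqueness of the terrace under \eqref{H1}--\eqref{H3} is that of~\cite{GKK}, where the case $I=1$ is attributed to Chung and Kim. It follows a trajectory in the phase plane until it first meets an axis. This endpoint depends discontinuously on the speed. Accordingly, the existence proof requires monotonicity and one-sided continuity theorems, estimates for large speeds of both signs, the local phase portrait at the unstable states, and a study of limits of trajectories beyond the endpoint. Uniqueness is then obtained by comparing two terraces platform by platform.

We avoid these steps by cutting $[0,1]$ at a maximum point of the primitive of $f$. Below that point only nonnegative speeds are needed. For those speeds the energy solves an equation of the type displayed above, whose solution is global and Lipschitz continuous in the speed. The stability of the platforms and the order of the speeds then take a few lines, and the upper part of the terrace follows by symmetry. For uniqueness we compare two whole terraces at once. Apart from calculus, the only result that we use is Peano's existence theorem.

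Several ingredients are borrowed. Dr\'abek and Tak\'a\v{c}~\cite{DT} treated continuous, non-Lipschitz bistable reactions by inserting a positive part in the equation for the squared slope and solving it in the direction of one-sided uniqueness. Our problem~\eqref{eq:shoot} is theirs up to a change of variables; see~\cite{DJKZ} for recent bistable results in this line. Selecting a maximal speed and iterating downward is the plan of~\cite{GKK}, and integrating factors are used to compare waves in~\cite{FM,GKK}. In the smooth case, a system of waves is encoded by one function of the height in~\cite{VVV,Polacik}, and the link between the signs of the speeds and the maximum points of the primitive is known, see~\cite{Polacik}. Our contribution lies in the contact argument of Proposition~\ref{prop:contact}, which makes this shooting method produce a terrace, and in the comparison argument of Proposition~\ref{prop:unique}.

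\section{Definitions and main results}

We first recall the notions introduced in~\cite{GKK}.

\begin{defi}\label{def:wave}
A {\bf traveling wave} with {\bf speed} $c\in\R$ is a function $\phi\in C^1(\R)$ which is a classical solution of
\begin{equation}\label{eq:tw}
\phi''+c\phi'+f(\phi)=0
\end{equation}
on the open set $\{\phi\notin S\}$. It {\bf monotonically connects} two steady states $b>a$ if it is nonincreasing, $\phi(-\infty)=b$ and $\phi(+\infty)=a$. It is {\bf connected} if the set $\spt(\phi'):=\{\phi'\neq0\}$ is an interval, and {\bf compact} if this set is bounded.
\end{defi}

\begin{defi}\label{def:terrace}
A {\bf propagating terrace} connecting $1$ and $0$ consists of steady states $1=p_0>p_1>\dots>p_J=0$, called {\bf platforms}, and of connected traveling waves $\phi_1,\dots,\phi_J$ with speeds $c_1\le\dots\le c_J$, such that $\phi_j$ monotonically connects $p_{j-1}$ and $p_j$.
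\end{defi}

This definition allows equal speeds, unstable platforms and noncompact waves. The following is the main theorem of~\cite{GKK}.

\begin{theo}[Existence and uniqueness of the terrace]\label{th:main}
Assume \eqref{H1}--\eqref{H3}. Then \eqref{eq:rd} has a propagating terrace connecting $1$ and $0$. Any two such terraces have the same platforms and, up to a translation of each, the same waves. Moreover:
\begin{enumerate}[$(i)$]
\item every platform is stable;
\item every wave of the terrace is monotone, connected and compact.
\end{enumerate}
In particular, if $I=1$, the terrace reduces to one wave from $1$ to $0$.
\end{theo}

As observed in~\cite{GKK,GK}, the theorem provides an exact solution of~\eqref{eq:rd}, called a terrace solution. Translate the waves so that each $\spt(\phi_j')$ lies to the left of $\spt(\phi_{j+1}')$, and set
\[
\Phi(t,x)=\sum_{j=1}^J\big(\phi_j(x-c_jt)-p_j\big).
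\]
The intervals $c_jt+\spt(\phi_j')$ keep their order for $t>0$. The function $\Phi$ equals $\phi_j(x-c_jt)$ on the $j$-th one and takes values in $S$ outside their union. Hence it is $C^1$ and satisfies~\eqref{eq:rd} classically wherever $\Phi\notin S$.

From \eqref{H2} we shall use only that $f$ is continuous on $[0,1]\setminus S$ and that the limits in \eqref{H3} are finite.

\paragraph{Plan of the paper:} In Section~\ref{sec:exist} we describe waves by their energy and construct a terrace with properties $(i)$ and $(ii)$. In Section~\ref{sec:unique} we show that there is no other terrace.

\section{Existence of terrace}\label{sec:exist}

Define the potential
\[
F(p):=\int_0^p f(s)\,ds,\qquad 0\le p\le1 .
\]
It is continuous on $[0,1]$ and $C^1$ outside $S$. We regard the energy $F(\phi)+\frac12(\phi')^2$ of a wave as a function $E$ of the height $p=\phi$. To any function $E$ we associate
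\[
y:=\sqrt{2(E-F)^+},
\]
and $y$ carries the same subscript as $E$.

\begin{defi}\label{def:arc}
An {\bf arc} with speed $c$ over $[a,b]\subset[0,1]$, where $a<b$, is a function $E\in C^1([a,b])$ such that
\[
E'=cy\ \text{ on }[a,b],\qquad E>F\ \text{ on }(a,b),\qquad E=F\ \text{ at $a$ and $b$}.
\]
\end{defi}

The first lemma is the classical reduction of \eqref{eq:tw} to a first-order equation.

\begin{lem}[Waves and arcs]\label{lem:arc}
Let $a<b$ be steady states.
\begin{enumerate}[$(i)$]
\item Let $\phi$ be a connected traveling wave with speed $c$ which monotonically connects $b$ and $a$. Then its energy is an arc with speed $c$ over $[a,b]$, and this arc determines $\phi$ up to translation.
\item If $a,b\in S$, then every arc with speed $c$ over $[a,b]$ is the energy of such a wave. Moreover, $1/y$ is integrable on $(a,b)$ and the wave is compact.
\end{enumerate}
\end{lem}

\begin{proof}
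$(i)$ The function $\phi$ is a $C^1$ diffeomorphism from the open interval $\spt(\phi')$ onto $(a,b)$. Hence $E(\phi):=F(\phi)+\frac12(\phi')^2$ defines a continuous function $E>F$ on $(a,b)$, and $\phi'=-y(\phi)$. Where $\phi\notin S$, equation \eqref{eq:tw} gives
\[
E'(\phi)=f(\phi)+\phi''=-c\phi'=c\,y(\phi).
\]
Since $E$ and $y$ are continuous and $S$ is finite, $E'=cy$ holds on all of $(a,b)$. In particular $E$ is monotone, so $|\phi'|$ has a limit in $[0,\infty]$ at each end of $\spt(\phi')$. This limit is $0$: at a finite end because $\phi'$ is continuous, and at an infinite end because $\phi$ is bounded. Thus $E$ extends to an arc over $[a,b]$. Finally, the relation $(\phi^{-1})'=-1/y$ on $(a,b)$ determines $\phi$ up to translation.

$(ii)$ By \eqref{H3}, the derivative $(E-F)'=cy-f$ has a positive limit at $a$ and a negative limit at $b$. Hence $y(p)^2\ge\kappa(p-a)(b-p)$ on $[a,b]$ for some $\kappa>0$, and $L:=\int_a^b dp/y(p)$ is finite. Let $\phi:[0,L]\to[a,b]$ be the inverse of $p\mapsto\int_p^b ds/y(s)$, extended by $b$ on the left and by $a$ on the right. Then $\phi'=-y(\phi)<0$ on $(0,L)$. As $y(a)=y(b)=0$, we have $\phi\in C^1(\R)$ and $\spt(\phi')=(0,L)$. Where $\phi\notin S$,
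\[
\phi''=(yy')(\phi)=c\,y(\phi)-f(\phi)=-c\phi'-f(\phi).\qedhere
\]
\end{proof}

To find arcs, we fix $b\in(0,1]$ and solve backward, for $c\ge0$ only, the problem
\begin{equation}\label{eq:shoot}
E'=c\sqrt{2(E-F)^+}\quad\text{on }[0,b],\qquad E(b)=F(b).
\end{equation}
The solution is not stopped when it meets the graph of $F$.

\begin{lem}[Continuity in the speed]\label{lem:shoot}
For each $c\ge0$, problem \eqref{eq:shoot} has a unique solution $E_c\in C^1([0,b])$. It is nondecreasing, and there is a constant $K$ such that
\[
|E_c-E_d|\le K|c-d|\quad\text{on }[0,b],\qquad\text{for all }c,d\ge0 .
\]
\end{lem}

\begin{proof}
The right-hand side is continuous in $(p,E)$ and grows at most linearly in $E$, so Peano's theorem gives a solution on the whole of $[0,b]$. Every solution is nondecreasing. Therefore $E\le F(b)$ and $y\le K:=\sqrt{2(\max F-\min F)}$.

Let $E_c$ and $E_d$ be any solutions with speeds $c,d\ge0$. Wherever $E_c>E_d$, we have $y_c\ge y_d$ and so
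\[
(E_c-E_d)'=cy_c-dy_d\ge(c-d)y_d\ge-K|c-d| .
\]
If $E_c(p)>E_d(p)$, we integrate from $p$ to the first point of $(p,b]$ where $E_c=E_d$, and get $E_c(p)-E_d(p)\le K|c-d|$. Exchanging the two solutions gives the estimate, and taking $c=d$ gives uniqueness.
\end{proof}

Let us call $b$ a {\bf summit} if $b\in S$ and $F\le F(b)$ on $[0,b]$. Note that $0$ is a summit. From a summit, the horizontal line $E_0\equiv F(b)$ lies above the graph of $F$. We now take the speed as large as possible while keeping $E_c$ above this graph.

\begin{prop}[From one summit to the next]\label{prop:contact}
Let $b>0$ be a summit. Then
\[
c^*(b):=\max\{c\ge0 \mid E_c\ge F\text{ on }[0,b]\}
\]
is well defined, and there are a summit $a<b$ and an arc with speed $c^*(b)$ over $[a,b]$. If $a>0$, then $c^*(a)\ge c^*(b)$.
\end{prop}

\begin{proof}
\emph{The maximum exists.} The set in question contains $0$, and it is closed by Lemma~\ref{lem:shoot}. If $c$ belongs to it, then $E_c\ge E_c(0)\ge F(0)=0$, so that
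\[
F(b)\ge E_c(b)-E_c(0)\ge c\int_0^b\sqrt{2(-F)^+}\,dp .
\]
The integral is positive because $F<0$ just to the right of $0$. Hence the set is also bounded. We write $E:=E_{c^*(b)}$.

\emph{The graph of $E$ touches that of $F$ in $[0,b)$.} Let $\theta$ be the largest steady state below $b$, so that $f>0$ on $(\theta,b)$. For every $c\ge0$ we have $E_c\ge F$ on $[\theta,b]$. Indeed, $(E_c-F)'=-f<0$ at the points of $(\theta,b)$ where $E_c<F$, so that $E_c-F$, once negative, could not return to $0$ at $b$. If we had $E>F$ on $[0,\theta]$, then by Lemma~\ref{lem:shoot} the same would hold for $E_c$ with $c$ slightly larger than $c^*(b)$. This contradicts the maximality of $c^*(b)$.

\emph{Every contact point is a summit.} Let $a\in[0,b)$ satisfy $E(a)=F(a)$. Since $E$ is nondecreasing,
\begin{equation}\label{eq:summit}
F\le E\le E(a)=F(a)\quad\text{on }[0,a].
\end{equation}
Suppose that $a\notin S$. Then $a$ is an interior minimum point of $E-F$, and so $f(a)=E'(a)=0$. By \eqref{H1}, $a$ is an unstable state and $f<0$ just to the left of $a$. This contradicts \eqref{eq:summit}.

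\emph{Conclusion.} As $S$ is finite, there is a largest contact point $a$ in $[0,b)$, and $E$ is an arc over $[a,b]$. If $a>0$, the restriction of $E$ to $[0,a]$ solves \eqref{eq:shoot} with $a$ in place of $b$ and with speed $c^*(b)$. It lies above $F$, and therefore $c^*(a)\ge c^*(b)$.
\end{proof}

\begin{theo}\label{th:exist}
There is a propagating terrace connecting $1$ and $0$ whose platforms are stable and whose waves are compact.
\end{theo}

\begin{proof}
Let $m$ be a maximum point of $F$ on $[0,1]$. Between two consecutive stable states, $F$ first decreases strictly and then increases strictly. Hence $m\in S$, and $m$ is a summit. Since $S$ is finite, repeated use of Proposition~\ref{prop:contact} gives summits $m=b_0>b_1>\dots>b_k=0$, joined by arcs with speeds
\[
0\le c^*(b_0)\le\dots\le c^*(b_{k-1}).
\]
By Lemma~\ref{lem:arc}$(ii)$ we obtain a chain of connected and compact waves descending from $m$ to $0$ through stable states, with nonnegative and nondecreasing speeds. The chain is empty if $m=0$.

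The function $\tilde f(u):=-f(1-u)$ also satisfies \eqref{H1}--\eqref{H3}, and its potential $F(1-p)-F(1)$ is maximal at $1-m$. It therefore has such a chain from $1-m$ to $0$. If $\psi$ is a wave for $\tilde f$ with speed $c$ connecting $b$ and $a$, then $1-\psi(-z)$ is a wave for $f$ with speed $-c$ connecting $1-a$ and $1-b$. Listed in reverse order, the reflected waves descend from $1$ to $m$ with nonpositive and nondecreasing speeds. Followed by the first chain, they form the required terrace.
\end{proof}

\section{Uniqueness of terrace}\label{sec:unique}

Consider an arbitrary propagating terrace connecting $1$ and $0$. By Lemma~\ref{lem:arc}$(i)$, each wave $\phi_j$ gives an arc over $[p_j,p_{j-1}]$. At its endpoints an arc agrees with $F$ and has slope $0$. The arcs thus join into one function $E\in C^1([0,1])$, which we call the energy of the terrace. It satisfies
\begin{equation}\label{eq:energy}
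E\ge F,\qquad \{E=F\}=\{p_0,\dots,p_J\},\qquad E'=\sigma y\ \text{ on }(0,1],
\end{equation}
where $\sigma:=c_j$ on $(p_j,p_{j-1}]$. The order of the speeds means exactly that $\sigma$ is nonincreasing.

\begin{prop}\label{prop:unique}
Let $E_1$ and $E_2$ be the energies of two propagating terraces connecting $1$ and $0$. If $1/(y_1+y_2)$ is integrable on $(0,1)$, then $E_1=E_2$.
\end{prop}

\begin{proof}
The function $w:=E_1-E_2=\frac12(y_1^2-y_2^2)$ vanishes at $0$ and $1$. Suppose that $w\not\equiv0$. Exchanging the terraces if necessary, we find $\alpha<\beta$ such that $w>0$ on $(\alpha,\beta)$ and $w(\alpha)=w(\beta)=0$. On $(\alpha,\beta)$ we have $E_1>E_2\ge F$. So $y_1>0$ there, the first terrace has no platform there, and $\sigma_1$ equals a constant $c$. By \eqref{eq:energy},
\[
w'=cy_1-\sigma_2y_2=\frac{2c}{y_1+y_2}\,w+(c-\sigma_2)\,y_2\quad\text{on }(\alpha,\beta).
\]
By assumption, the function $\gamma(p):=\exp\big(-\int_\alpha^p\frac{2c}{y_1+y_2}\,ds\big)$ is positive and continuous on $[\alpha,\beta]$. It is $C^1$ on $(\alpha,\beta)$, where
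\[
(\gamma w)'=(c-\sigma_2)\,\gamma\, y_2 .
\]
Now $\gamma w$ is positive on $(\alpha,\beta)$ and vanishes at both ends. The mean value theorem gives points $r<s$ of $(\alpha,\beta)$ with $(\gamma w)'(r)>0>(\gamma w)'(s)$. Since $\gamma y_2\ge0$, it follows that $\sigma_2(r)<c<\sigma_2(s)$. This is impossible because $\sigma_2$ is nonincreasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Theorem~\ref{th:exist} provides a terrace with properties $(i)$ and $(ii)$. Let $E_1$ be its energy, and let $E_2$ be the energy of any terrace connecting $1$ and $0$. By Lemma~\ref{lem:arc}$(ii)$, $1/y_1$ is integrable on $(0,1)$, and hence so is $1/(y_1+y_2)$. Proposition~\ref{prop:unique} gives $E_1=E_2$. The two terraces then have the same platforms by \eqref{eq:energy}, and the same waves up to translation by Lemma~\ref{lem:arc}$(i)$. Finally, if $I=1$, then $S=\{0,1\}$ and property $(i)$ forces $J=1$.
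\end{proof}

\end{document}
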